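\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}{\noindent{\it Proof.\ }}{\hfill$\bigcirc$\medskip}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{definition}[Th]{DEFINITION}
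\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lem}[Th]{LEMMA}
\numberwithin{equation}{section}

\title{Quadratic singularities at semisimple representations of fundamental
groups of open K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the complement of a simple normal crossing divisor in a compact
K\"ahler manifold. Foth proved that the unitary representations of $\pi_1(U)$
with prescribed conjugacy classes around the divisor form a variety with
quadratic singularities. We remove the unitarity assumption. After a blow-up of
the boundary which depends only on the rank, the corresponding scheme is
quadratic at every semisimple representation with a tame pure imaginary harmonic
metric. For quasi-projective $U$ this means every semisimple representation. The
blow-up is unnecessary in rank two, and we show that it cannot be avoided in
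rank three.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold, let $D=D_1\cup\dots\cup D_r$
be a simple normal crossing divisor, and let $U=X\setminus D$. Put
$\pi=\pi_1(U,b)$ and let $\gamma_i\in\pi$ be a small loop around $D_i$. For a
reductive group $G\subset GL_n(\C)$ and a representation $\rho:\pi\to G$, we
write $\cR(X,\rho)$ for the locally closed subscheme of $\Hom(\pi,G)$ on which
each $\gamma_i$ is sent into the conjugacy class of $\rho(\gamma_i)$. It depends
on the compactification $X$. We call it {\it quadratic at $\rho$} if its analytic
germ, with the scheme structure, is isomorphic to the germ at the vertex of a
cone defined by homogeneous quadrics.

When $D$ is empty, quadraticity was proved by Goldman and Millson \cite{GM} for
unitary representations and variations of Hodge structure, and by Simpson
\cite{Si} for all semisimple representations. Biquard \cite{Bi} treated
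logarithmic connections along a smooth divisor. Foth \cite{Fo} allowed crossings
but assumed $\rho$ unitary. If nothing is imposed on the $\gamma_i$, equations of
higher degree occur. For that problem there are weighted homogeneous
presentations under various hypotheses \cite{KM,Pr,Le,CDHP}, and Bakker,
Brunebarbe and Tsimerman \cite{BBT} put mixed twistor structures on the local
rings for algebraic $U$.

It is natural to ask whether Foth's theorem holds for all semisimple $\rho$, as
in the compact case. We shall see that this is false for a given $X$ and true
after blowing up. Call $\rho$ {\it harmonic} if it is semisimple and its local
system has a tame pure imaginary pluriharmonic metric. If $X$ is projective,
every semisimple representation is harmonic \cite[Part 5]{Mo1}. For any $X$, so
is every semisimple representation that is unitary or underlies a polarized
complex variation of Hodge structure.

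\medskip
{\bf THEOREM \ref{main}} {\it For every $n$ there is a composition
$X_n\to X$ of blow-ups of strata of the boundary with the following property.
For every reductive $G\subset GL_n(\C)$ and every harmonic $\rho:\pi\to G$, the
scheme $\cR(X_n,\rho)$ is quadratic at $\rho$. Its germ does not change when
$X_n$ is replaced by a simple normal crossing compactification of $U$ dominating
it.}

\medskip
No assumption is made on the eigenvalues or the Jordan blocks of the local
monodromy. In the following cases there is no need to blow up.

\medskip
{\bf THEOREM \ref{noblow}} {\it Let $\rho$ be harmonic. Suppose that $n\le2$,
or that whenever $D_i$ meets $D_j$, $i\ne j$, at least one of $\rho(\gamma_i)$,
$\rho(\gamma_j)$ is semisimple. Then $\cR(X,\rho)$ is quadratic at $\rho$.}

\medskip
Both theorems hold for real forms of $G$ too, so the second contains Foth's
theorem. The bound $n\le 2$ is sharp.

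\medskip
{\bf THEOREM \ref{example}} {\it There are a smooth projective surface $X$, a
simple normal crossing divisor $D$ and a semisimple $\rho:\pi\to GL_3(\C)$ such
that $\cR(X,\rho)$ is not quadratic at $\rho$.}

\medskip
For non-projective $X$ the existence of the metric remains a hypothesis. We do
not prove here that it follows from semisimplicity.

The proof has a global part and a local part. The global part uses weights to
bound the degrees of equations, an idea found in \cite{KM,Pr,ES,Le}. Our version
follows \cite{BBT}, which we extend to the K\"ahler case and to fixed conjugacy
classes. Tangent vectors have weight $1$, so it is enough to show that
obstructions have weight $2$. The obstruction group can have higher weights,
which come from the crossings of $D$. The main new ingredient is Proposition
\ref{local}. It says that the obstruction at a crossing vanishes if the classes
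of all the loops $\gamma_i^{a}\gamma_j^{a'}$, $a,a'\ge0$, are preserved. Its
proof was suggested by the asymptotic height pairing of \cite{BP}. The
counterexample comes from singularities of normal functions \cite{GG}.

\section{Conjugacy classes along the divisor}

Until Section 6, $\rho$ is harmonic. Let $E$ be its local system of rank $n$ and
let $\g\subset\End E$ be the adjoint local system; it is a direct summand. Let
$j$ denote the inclusion of $U$ and put $X^\circ=X\setminus\operatorname{Sing}D$.

The letter $A$ denotes an Artin local $\C$-algebra with maximal ideal $\m$. A
{\it small extension} is a surjection $A'\to A$ whose kernel $K$ is killed by the
maximal ideal of $A'$. Deformations are always conjugated by elements congruent
to $1$ modulo $\m$. Orbit maps are smooth, so the $A$-points of an orbit which
reduce to $T$ are exactly the conjugates of $T$.

\begin{lem}[cf.\ \cite{Ri}]\label{rich}
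Let $H\subset GL_n(\C)$ be reductive and let $T'\in H(A)$ deform $T\in H$. If
$T'$ is conjugate to $T$ in $GL_n(A)$, then it is so in $H(A)$.
\end{lem}

\begin{proof}
By induction over small extensions we may assume $T'=(1+\kappa)T$ with
$\kappa\in\mathfrak h\otimes K$. Since $T'$ lies in the $GL_n$-orbit, $\kappa$
lies in $(1-\Ad T)\mathfrak{gl}_n\otimes K$. As $\mathfrak h$ has an $H$-stable
complement, $\kappa$ lies in $(1-\Ad T)\mathfrak h\otimes K$.
\end{proof}

Consider a point of $D$ lying on exactly $k$ components. If $k=2$ we call it a
{\it crossing}. After renumbering and conjugating, the local fundamental group of
$U$ is generated by commuting loops $\gamma_1,\dots,\gamma_k$. Put
$\gamma^a=\prod\gamma_i^{a_i}$. Decompose $\C^n$ into the joint generalized
eigenspaces of the $\rho(\gamma_i)$. Let $Z$ be the group of block diagonal
matrices and $\z$ its Lie algebra. Then $\rho(\gamma_i)=S_i\exp N_i$ with $S_i$
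central in $Z$ and $N_i\in\z$ nilpotent.

The decomposition lifts to any deformation $\rho'$ over $A$. After conjugation in
$GL_n(A)$ we therefore have $\rho'(\gamma_i)=S_i\exp L_i$, where the
$L_i\in\z\otimes A$ commute and deform the $N_i$. By Lemma \ref{rich},
\begin{equation}\label{logs}
\rho'(\gamma^a)\text{ is conjugate to }\rho(\gamma^a)\iff
\textstyle\sum a_iL_i\text{ is $Z(A)$-conjugate to }\sum a_iN_i .
\end{equation}

We write $N_i$ also for the operator $\ad N_i$ on $\z$, and $W(N)$ for the weight
filtration of a nilpotent operator, centered at $0$. The space $\z$ is the joint
generalized $1$-eigenspace of the local monodromies of $\End E$. By Mochizuki
\cite[Chapter 12]{Mo1} it carries a polarized mixed twistor structure, whose
associated graded is a nilpotent orbit. Hence the theorems of Cattani and Kaplan
\cite{CK} and the purity theorem of \cite{CKS,KK} apply. We need them in the
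following form.

\begin{prop}\label{orbit}
(a) The filtration $W=W(\sum a_iN_i)$ of $\z$ is the same for all real $a_i>0$.

(b) If $k=2$, then $W$ induces on $\Gr^{W(N_1)}_m\z$ the weight filtration of
$N_2$ centered at $m$, and likewise with the indices exchanged.

(c) If $k=2$, every $(e_1,e_2)\in N_1\z\oplus N_2\z$ with $N_2e_1=N_1e_2$ is the
sum of a pair $(N_1\xi,N_2\xi)$ and an element of $W_{-1}\oplus W_{-1}$.
\end{prop}

By (a), the $Z$-orbits of the elements $\sum a_iN_i$, $a_i>0$, have the same
dimension. There are finitely many nilpotent orbits and the set of such $a$ is
connected, so these elements lie in a single orbit $\cO$. It is stable under
scaling and open in its closure $\overline\cO$.

\begin{definition}
We say that $X$ is {\rm balanced} for $\rho$ if, for every deformation
$\rho'\in\cR(X,\rho)(A)$, every crossing and all integers $a_1,a_2\ge0$, the
element $\rho'(\gamma_1^{a_1}\gamma_2^{a_2})$ is conjugate to
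$\rho(\gamma_1^{a_1}\gamma_2^{a_2})$.
\end{definition}

\begin{prop}\label{balanced}
(a) There is a composition $X_n\to X$ of blow-ups of strata which is balanced
for every harmonic $\rho$ of rank $n$. The germ of $\cR(X',\rho)$ at $\rho$ is
the same for all simple normal crossing compactifications $X'$ dominating $X_n$.

(b) Under the hypotheses of Theorem \ref{noblow}, $X$ itself is balanced.
\end{prop}

\begin{proof}
(a) Choose $p$ such that the closure of every nilpotent orbit, in every block
diagonal subalgebra of $\mathfrak{gl}_n$, is defined by polynomials of degree at
most $p$. A stratum of codimension $k$ and a vector $a\in\{1,\dots,p+1\}^k$
determine a monomial valuation. Finitely many blow-ups of strata make it a
boundary divisor, and $\gamma^a$ is a power of the loop around that divisor. Let
$X_n$ be obtained by doing this for all strata and all such $a$.

Let $\rho'\in\cR(X_n,\rho)(A)$. By (\ref{logs}),
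$\sum a_iL_i\in\overline\cO(A)$ for $a\in\{1,\dots,p+1\}^k$, hence for all $a$
by interpolation. If all $a_i>0$, the reduction of this element lies in $\cO$,
so the element lies in $\cO(A)$. Thus $\rho'$ preserves the class of $\gamma^a$
at every point of $D$, for all positive integers $a_i$.

It follows that $\rho'$ preserves the class of the boundary of any small
holomorphic disc in $X$ meeting $D$ only at its center. The loops
$\gamma_1^{a_1}\gamma_2^{a_2}$ at the crossings of $X_n$ are of this kind, and so
are the loops around the boundary components of $X'$. The latter include the
loops around the boundary components of $X_n$. Both assertions follow.

(b) If $N_1=0$ then $L_1=0$, and (\ref{logs}) gives the result. The same holds if
$N_2=0$. There remains the case $\z=\mathfrak{gl}_2$ with $N_1,N_2\ne0$. We may
assume $L_1=N_1$. Then $L_2$ commutes with $N_1$ and has trace zero, so
$L_2=\beta N_1$ with $\beta\in A$. For $a_i>0$ we have $a_1N_1+a_2N_2\neq0$ by
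Proposition \ref{orbit}(a). So $a_1+a_2\beta$ is a unit, and $(a_1+a_2\beta)N_1$
is conjugate to its reduction.
\end{proof}

We next describe the obstructions. Let $\rho'\in\cR(X,\rho)(A)$ and let $\cV$ be
its local system of free $A$-modules. Near a point of $X^\circ$ the fundamental
group of $U$ is trivial or generated by a conjugate of some $\gamma_i$. So
locally on $X^\circ$ there are isomorphisms $\phi_\alpha:E\otimes A\to\cV$ which
respect the $G$-structure and reduce to the identity. The
$g_{\alpha\beta}=\phi_\alpha^{-1}\phi_\beta$ form a cocycle on $X^\circ$ with
values in $\exp(j_*\g\otimes\m)$. Conversely, every such cocycle comes from a
point of $\cR(X,\rho)(A)$. Here $j_*$ is the ordinary direct image of sheaves.

First order deformations modulo conjugation therefore form $H^1(X^\circ,j_*\g)$;
compare \cite{EG}. Given a small extension $A'\to A$, choose lifts
$g'_{\alpha\beta}$. Their coboundary defines a class
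$$o(\rho',A')\in H^2(X^\circ,j_*\g)\otimes K .$$
It is functorial in the small extension, and it vanishes exactly when $\rho'$
lifts to $\cR(X,\rho)(A')$. We regard $H^k(X^\circ,j_*\g)$ as a direct summand of
$$H^k:=H^k(X^\circ,j_*\End E).$$

\section{The obstruction at a crossing}

Fix a crossing and put $N(t)=N_1+tN_2$. Let $\la\,,\ra$ be the trace form on
$\z$; the operators $N_i$ are skew for it. An $\mathfrak{sl}_2$-triple through
$N_1$ gives a grading $\z=\bigoplus\z_m$ with $N_1\in\z_{-2}$ and
$\Ker N_1\subset\bigoplus_{m\le0}\z_m$. Let $\sigma_s\in\Ad Z$ act on $\z_m$ by
$s^{-m}$. For $v\in\Ker N_1\otimes A$ the element $\sigma_sv$ is a polynomial in
$s$, whose value at $0$ we denote by $\sigma_0v$, and
\begin{equation}\label{scale}
s^{-2}\sigma_s(N_1+s^2v)=N_1+\sigma_sv .
\end{equation}

\begin{lem}\label{limit}
(a) $N_1+\sigma_0N_2\in\cO$.

(b) If $w\in\z$ and $N_1N_2w=0$, then $N_2w\in\im N(t)$ for all $t>0$.
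\end{lem}

\begin{proof}
(a) By (\ref{scale}), $N_1+\sigma_sN_2\in\cO$ for $s>0$, so the limit lies in
$\overline\cO$. The element $\sigma_0N_2$ commutes with the triple, and on
$\z_m=\Gr_m^{W(N_1)}\z$ it is the operator induced by $N_2$. By the
Clebsch--Gordan rule and Proposition \ref{orbit}(b),
$$\dim\Gr_l^{W(N_1+\sigma_0N_2)}\z
=\sum_m\dim\Gr_{l-m}^{W(\sigma_0N_2)}\z_m=\dim\Gr^W_l\z .$$
So the orbit of the limit has the same dimension as $\cO$, and equals $\cO$.

(b) Proposition \ref{orbit}(c), applied to $(0,N_2w)$, gives
$tN_2w\in\im N(t)+W_{-1}$. Since $W=W(N(t))$, we have $W_{-1}\subset\im N(t)$.
\end{proof}

\begin{prop}\label{local}
Let $A'\to A$ be a small extension and let $L_1,L_2\in\z\otimes A$ be commuting
deformations of $N_1,N_2$. Suppose that $a_1L_1+a_2L_2$ is conjugate to
$a_1N_1+a_2N_2$ for all integers $a_1,a_2\ge0$. Then $L_1,L_2$ lift to commuting
elements of $\z\otimes A'$ conjugate to $N_1,N_2$ respectively.
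\end{prop}

\begin{proof}
The element $L(t)=L_1+tL_2$ lies in $\overline\cO(A)$ for positive rational $t$,
hence for all $t$. So it lies in $\cO(A)$ for all real $t>0$. Choose lifts $L_i'$
conjugate to $N_i$ and put $c=[L_1',L_2']\in\z\otimes K$.

If $c=N_2N_1\xi$ with $\xi\in\z\otimes K$, we are done on replacing $L_1'$ by its
conjugate $L_1'+N_1\xi$. The operator $N_1N_2$ is self-adjoint. So it suffices to
prove that $\la c,w\ra=0$ for every $w\in\z$ with $N_1N_2w=0$. Fix such a $w$ and
put $v=N_2w\in\Ker N_1$.

We shall use the following remark. If $L'\in\cO(A')$ reduces to $N(t)$, then
\begin{equation}\label{cap}
(\ad L')^q(\z\otimes A')\cap(\z\otimes K)=N(t)^q\z\otimes K\qquad(q\ge1).
\end{equation}
To see it, conjugate $L'$ to $N(t)$; this does not move $\z\otimes K$.

{\it Step 1: an auxiliary function.} For $t>0$ choose a lift $L'(t)\in\cO(A')$
of $L(t)$. By Lemma \ref{limit}(b) we can choose $l(t)\in\z$ with $N(t)l(t)=tv$.
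Define
$$\Psi(t)=t^{-1}\la[L_1',L'(t)],\,l(t)\ra\in K .$$
By (\ref{cap}) the commutator lies in $N(t)\z\otimes K$, so $\Psi(t)$ does not
depend on $l(t)$. Two choices of $L'(t)$ differ by some $N(t)\xi$ with
$\xi\in\z\otimes K$, and $\la N_1N(t)\xi,l(t)\ra=t\la\xi,N_1v\ra=0$. So $\Psi(t)$
does not depend on $L'(t)$ either.

{\it Step 2: $\Psi$ is constant.} Since $\cO$ is smooth and $N(t)$ has constant
rank, both choices can be made smoothly in $t$, at least locally. Write $N=N(t)$
and $L'(t)=L_1'+tL_2'+u(t)$ with $u(t)\in\z\otimes K$. Then
$[L_1',L'(t)]=tc+N_1u$ and $N_1l=t(v-N_2l)$, so
$$\Psi=\la c,l\ra-\la u,\,v-N_2l\ra .$$
Differentiating $Nl=tv$ gives $N\dot l=v-N_2l$, and hence
$N^2\dot l=Nv-tN_2v=0$. It follows that
$$\dot\Psi=\la c,\dot l\ra-\la\dot u,N\dot l\ra+\la u,N_2\dot l\ra
=\la c+N\dot u-N_2u,\ \dot l\ra .$$
Now $c+N\dot u-N_2u=[L'(t),\dot L'(t)]$. The vector $\dot L'(t)$ is tangent to
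the orbit, so it lies in the image of $\ad L'(t)$. By (\ref{cap}) the commutator
lies in $N^2\z\otimes K$. Since $N^2\dot l=0$, we get $\dot\Psi=0$.

{\it Step 3: $\Psi$ is zero.} Conjugating all the data does not change $\Psi$, so
we may assume $L_1'=N_1$. Then $L_2\in\Ker N_1\otimes A$. By (\ref{scale}) the
polynomial family $N_1+\sigma_sL_2$ lies in $\cO(A)$ for $s>0$. It lies there for
$s=0$ as well, by Lemma \ref{limit}(a). Choose a lift $\Lambda(s)\in\cO(A')$
which is smooth up to $s=0$.

The operator $N_1+\sigma_sN_2$ has constant rank for $s\ge0$. For $s>0$ it sends
$\sigma_sl(s^2)$ to $\sigma_sv$. So there is a family $\lambda(s)\in\z$, smooth
up to $s=0$, with $(N_1+\sigma_sN_2)\lambda(s)=\sigma_sv$. For $t=s^2$ we may
take $L'(t)=s^2\sigma_s^{-1}\Lambda(s)$ and $l(t)=\sigma_s^{-1}\lambda(s)$. As
$\sigma_sN_1=s^2N_1$, this gives
$$\Psi(s^2)=s^2\la[N_1,\Lambda(s)],\,\lambda(s)\ra .$$
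This tends to $0$ with $s$, so $\Psi=0$.

{\it Step 4: exchanging the indices.} The hypotheses are symmetric, so the
function $\Psi^*$ defined with the indices exchanged vanishes too. Take $t=1$.
Since $N(1)(w-l)=N_1w$, we can compute $\Psi^*(1)$ with $L'(1)$ and $w-l$. Thus
\begin{align*}
0=\Psi(1)-\Psi^*(1)&=\la c+N_1u,\,l\ra-\la-c+N_2u,\,w-l\ra\\
&=\la c,w\ra-\la u,\,N(1)l-v\ra=\la c,w\ra ,
\end{align*}
as required.
\end{proof}

\begin{prop}\label{extends}
The restriction map $IH^1(X,\End E)\to H^1$ is bijective. If $X$ is balanced,
every obstruction $o(\rho',A')$ lies in the image of
$IH^2(X,\End E)\otimes K\to H^2\otimes K$.
\end{prop}

\begin{proof}
Let $IC$ be the intersection complex, normalized to be $\End E$ in degree $0$ on
$U$. On $X^\circ$ it equals $j_*\End E$. For the inclusion $i$ of a stratum of
codimension $k>0$, the complex $i^!IC$ has locally constant cohomology sheaves,
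which vanish in degrees $\le k$. This gives the first assertion. It also shows
that a class in $H^2$ extends across the strata of codimension $2$ if it vanishes
on $\Delta\cap X^\circ$ for a small polydisc $\Delta$ around each crossing. It
then extends across the deeper strata automatically.

On $\Delta\cap X^\circ$, the class $o(\rho',A')$ is the obstruction to lifting
the commuting pair $\rho'(\gamma_1),\rho'(\gamma_2)$ to $GL_n(A')$ within the two
given conjugacy classes. It vanishes by (\ref{logs}) and Proposition \ref{local}.
\end{proof}

\section{Construction of the weight grading}

For a complex manifold $Y$, let $\cM(Y)$ be the category of graded polarizable,
regular, pure imaginary mixed twistor $\mathcal D$-modules. We use the following
results of Sabbah and Mochizuki \cite{Sab,Mo1,Mo2}; see also the account in
\cite[\S4]{BBT}. Direct images under non-projective K\"ahler morphisms are
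provided by \cite[Theorem 1.7]{Mo3} and \cite[Theorem 2.4]{Mo4}.

\begin{enumerate}
\item[(T1)] The category $\cM(Y)$ is abelian and has an exact faithful functor
to perverse sheaves. Objects carry a weight filtration, the functor $\Gr^W$ is
exact, and pure objects are semisimple. Objects supported at a point are mixed
twistor structures (MTS). These form a neutral Tannakian category, in which pure
objects of weight $0$ are sums of the unit object.

\item[(T2)] For a hypersurface $H$ with complement $\iota:Y\setminus H\to Y$,
there are functorial morphisms $T[!H]\to T\to T[*H]$ lifting
$\iota_!\iota^*T\to T\to R\iota_*\iota^*T$. If $f$ is proper with K\"ahler
source, the perverse direct images ${}^pR^kf_*$ and their long exact sequences
lift to $\cM$. They send pure objects of weight $w$ to pure objects of weight
$w+k$, and the decomposition theorem holds for pure objects. These operations
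commute with external products.

\item[(T3)] The objects $T=T[*D]$ of $\cM(X)$ whose perverse sheaf is a shifted
local system on $U$ are the admissible variations of MTS on $U$. They form a
neutral Tannakian category. Pull-back under morphisms of normal crossing pairs,
in particular restriction to a point, is a tensor functor. A tame pure imaginary
harmonic bundle defines a variation of weight $0$, and its intersection complex
underlies a pure object of weight $\dim X$.
\end{enumerate}

We give $E$ weight $0$. Let $\cS$ be the Tannaka group of the category of MTS.
Fix a cocharacter of $\cS$ which splits the weight filtration
\cite[IV.2.4]{Saa}. Then every MTS is graded by weight, compatibly with morphisms
and tensor products.

\begin{lem}\label{coh}
Let $M$ be an admissible variation.

(a) The spaces $M_b/(\gamma_i-1)M_b$ and $H^k(X^\circ,j_*M)$ underlie MTS,
functorially in $M$ and compatibly with tensoring by a constant MTS.

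(b) If a short exact sequence of variations stays exact on $X^\circ$ after
applying $j_*$, its connecting maps are morphisms of MTS.

(c) The image of $IH^k(X,\End E)\to H^k$ has weight $k$.
\end{lem}

\begin{proof}
Restrict $M$ to a disc transversal to $D_i$. The first space in (a) underlies the
cokernel of $M[!0]\to M[*0]$.

Choose a composition $q:\tilde X\to X$ of blow-ups of strata which is an
isomorphism over $X^\circ$ and for which $F=\tilde X\setminus X^\circ$ is a
divisor. Let $\tilde D$ be the strict transform of $D$. The object
$\im(M[!\tilde D]\to M[*\tilde D])[*F]$ of $\cM(\tilde X)$ has hypercohomology
$H^\bullet(X^\circ,j_*M)$, up to a shift. With (T1) and (T2) this gives (a) and
(b).

The map $IH^k(\tilde X,\End E)\to H^k$ is a morphism of MTS whose source is pure
of weight $k$. By the decomposition theorem for $q$, its image contains that of
$IH^k(X,\End E)$. This proves (c).
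\end{proof}

Let $\cA$ be the Tannakian category of admissible variations $M$ for which the
local system $\Gr^WM$ is semisimple. It contains $E$ and the constant variations.
The next lemma is a form of the path space construction of Hain and Zucker
\cite{HZ}.

\begin{lem}\label{phi}
Let $M\in\cA$.

(a) The constant local system $H^0(U,M)$ underlies a constant subvariation of
$M$.

(b) The $\pi$-module $M_b\oplus Z^1(\pi,M_b)$, with action
$\gamma(m,c)=(\gamma m+c(\gamma),c)$, underlies an object $\Phi(M)$ of $\cA$.
\end{lem}

\begin{proof}
In $X\times\PP^1\times U$ blow up the disjoint submanifolds $\{(x,0,x):x\in U\}$
and $\{(b,\infty,x):x\in U\}$. Extend the result to a composition of blow-ups
$Y\to X\times\PP^1\times X$. Let $F$ be the closure of the two exceptional
divisors, and let $H$ be the union of the preimages of $D$ under the two
projections to $X$. We may arrange that $F\cup H$ has simple normal crossings.
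The manifold $Y$ is compact K\"ahler.

Let $M_Y$ be the pull-back of $M$ to $Y\setminus H$ by the first projection. Push
forward $M_Y[*H][!F]$ by the last projection. By (T2) and (T3) we obtain an
admissible variation $\Phi(M)$ with stalks
$$\Phi(M)_x=H^1\bigl(U\times\PP^1,\{(x,0),(b,\infty)\};M\bigr).$$
This space classifies $M$-torsors on $U$ with a point chosen over $x$ and a point
chosen over $b$. The monodromy is therefore the one described in (b).

The long exact sequence of the pair gives an exact sequence of variations
$$0\to H^0(U,M)\to M\oplus M_b\to\Phi(M)\to H^1(U,M)\to0 .$$
The outer terms are constant. Indeed the blow-ups do not affect $H^0$ and $H^1$,
and before blowing up we are pushing forward an external product. This proves
(a), and (T1) shows that $\Phi(M)\in\cA$.
\end{proof}

Let $R$ be the completed local ring of $\cR(X,\rho)$ at $\rho$. For the scheme
$\Hom(\pi,GL_n)$ and algebraic $U$, the analogue of the following proposition is
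due to \cite{BBT}.

\begin{prop}\label{mts}
The rings $A=R/\m^k$ form a projective system of algebras in the category of MTS.
The universal local system $\cV$ over $A$ underlies an admissible variation, for
which $A\otimes\cV\to\cV$ and $\cV\to E$ are morphisms.
\end{prop}

\begin{proof}
Let $\cG$ be the Tannaka group of $\cA$ at $b$, and let $P\subset\cG$ be the
Zariski closure of the image of $\pi$. Constant variations give a homomorphism
$\cG\to\cS$, and restriction to $b$ gives a section of it.

{\it Step 1: $\cG=P\rtimes\cS$.} This is a standard Tannakian argument. Clearly
$P$ lies in the kernel of $\cG\to\cS$. By Chevalley's theorem, $P$ is an
intersection of stabilizers of lines $\ell\subset M_b$ with $M\in\cA$. Such a
line embeds, as a $\pi$-module, in the semisimple module $\Gr^WM_b$. So the dual
of that module contains a line $\ell'\cong\ell^\vee$, and $\pi$ acts trivially on
$\ell\otimes\ell'$. By Lemma \ref{phi}(a), so does the kernel of $\cG\to\cS$.
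Hence the kernel stabilizes $\ell$, and it equals $P$.

{\it Step 2: every deformation of $\rho$ extends algebraically to $P$.} By
induction on the length, it suffices to show that a cocycle $c$ of $\pi$ with
values in a finite dimensional $P$-module $V_0$ extends to a regular function on
$P$. The coordinate ring of $P$ is a union of finite dimensional $\cG$-modules,
with $P$ acting by translation and $\cS$ by conjugation. So $V_0$ embeds in $M_b$
for some $M\in\cA$. The action of $\pi$ on $\Phi(M)_b$ extends to $P$, and hence
so does $c$. By density the extension is a cocycle with values in $V_0$. For the
same reason, a deformation with values in $G(A)$ extends to a homomorphism
$P\to G(A)$.

{\it Step 3: the unrestricted problem.} Let $B$ be the local ring of
$\Hom(\pi,G)$ at $\rho$ modulo $\m^k$, and let $\rho_B:P\to G(B)$ be the
universal representation. The group $\cS$ acts trivially on $E_b$, so conjugation
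by $s\in\cS$ fixes $\rho$. By universality there is an action of $\cS$ on the
algebra $B$ such that
$$s(\rho_B(p))=\rho_B(sps^{-1}).$$
The entries of the $\rho_B(p)$ generate $B$, so this action is algebraic. Thus
$B$ is an algebra in the category of MTS. By the same formula, $P\rtimes\cS$ acts
on $E_b\otimes B$. This makes the universal local system $\cV_B$ an object of
$\cA$ with the required properties.

{\it Step 4: the conjugacy classes.} Let $H_i$ be the cokernel of $\gamma_i-1$ on
$\Hom(E,\cV_B)_b$, and put $c_i=\dim H_i/\m H_i$. Let $J\subset B$ be a proper
ideal. If $\rho_B(\gamma_i)$ is conjugate to $\rho(\gamma_i)$ modulo $J$, then
$H_i/JH_i$ is free over $B/J$. Conversely, if it is free, the formation of the
kernel of $\gamma_i-1$ over $B/J$ commutes with reduction modulo $\m$. Then the
identity of $E_b$ lifts to an intertwiner, and Lemma \ref{rich} gives conjugacy
in $G(B/J)$.

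So $R/\m^k$ is the quotient of $B$ by the sum of the Fitting ideals
$\operatorname{Fitt}_{c_i-1}(H_i)$. By Lemma \ref{coh}(a), $\cS$ acts
semilinearly on the $B$-module $H_i$. These ideals are therefore $\cS$-stable,
and the structures of Step 3 pass to the quotient.
\end{proof}

\section{The deformation theory of harmonic representations}

By Proposition \ref{mts}, each ring $R/\m^k$ is graded by weight.

\begin{prop}\label{lift}
(a) The map $(\m/\m^2)^\vee\to H^1$ which takes a tangent vector at $\rho$ to its
cohomology class preserves weights, and $H^1$ has weight $1$.

(b) Suppose that $X$ is balanced. Let $B'\to B$ be a small extension of graded
Artin local algebras whose kernel has no component of weight $-2$. Then every
graded local homomorphism $R\to B$ lifts to a homomorphism $R\to B'$.
\end{prop}

\begin{proof}
Let $A=R/\m^k$, with universal representation $\rho_A$ and variation $\cV$. Let
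$J$ be the kernel of $\Sym(\m)\to A$. Put
$$A^\sharp=\Sym(\m)/\bigl(J\cdot\Sym^{>0}(\m)\bigr).$$
Then $A^\sharp\to A$ is a small extension of algebras in the category of MTS. Let
$K$ be its kernel. The maximal ideal $\m^\sharp$ of $A^\sharp$ is an $A$-module,
and we have exact sequences of admissible variations
\begin{gather*}
0\to\Hom(E,\m\cV)\to\Hom(E,\cV)\to\End E\to0,\\
0\to\End E\otimes K\to\Hom(E,\m^\sharp\otimes_A\cV)\to\Hom(E,\m\cV)\to0 .
\end{gather*}
Locally on $X^\circ$ we have $\cV\cong E\otimes A$, so both sequences stay exact
under $j_*$. By Lemma \ref{coh}(b), their connecting maps $\partial_1,\partial_2$
preserve weights. The section $\mathrm{id}$ of $\End E$ has weight $0$.

In the notation of Section 2, $\partial_1(\mathrm{id})$ is represented by
$\phi_\beta-\phi_\alpha=\phi_\alpha(g_{\alpha\beta}-1)$. For $k=2$ this is the
element of $H^1\otimes\m/\m^2$ which defines the map in (a). So that map
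preserves weights. The weight of $H^1$ is given by Proposition \ref{extends} and
Lemma \ref{coh}(c).

For general $k$, lift this cocycle to the cochain
$\phi_\alpha(g'_{\alpha\beta}-1)$. Its coboundary is
$\phi_\alpha(g'_{\alpha\beta}g'_{\beta\delta}-g'_{\alpha\delta})$. Hence
$\partial_2\partial_1(\mathrm{id})=o(\rho_A,A^\sharp)$, and this class has weight
$0$ in $H^2\otimes K$. If $X$ is balanced, Proposition \ref{extends} and Lemma
\ref{coh}(c) place it in $(H^2)_2\otimes K$, where subscripts denote weights. It
therefore lies in $(H^2)_2\otimes K_{-2}$.

A homomorphism as in (b) factors through $A$ for large $k$. Choose a graded
linear lift of $\m\to B$ to the maximal ideal of $B'$. It induces a graded
homomorphism $A^\sharp\to B'$ over $A\to B$, which kills $K_{-2}$. By
functoriality, the obstruction to lifting to $B'$ vanishes.
\end{proof}

Let $Q\subset H^1(X^\circ,j_*\g)$ be the cone defined by the quadratic equation
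$$[x,x]=0\quad\text{in }H^2(X^\circ,j_*\g).$$

\begin{Th}\label{cone}
Let $\rho$ be harmonic and let $X$ be balanced for $\rho$. Then the analytic germ
of $\cR(X,\rho)$ at $\rho$ is isomorphic to the germ at the origin of the product
of $Q$ with the tangent space of the orbit $G\cdot\rho$.
\end{Th}

\begin{proof}
The kernel of the map in Proposition \ref{lift}(a) is the tangent space of the
orbit. So we can choose homogeneous elements $x_1,\dots,x_p$, $u_1,\dots,u_q$ of
$R$ which give a basis of $\m/\m^2$, such that the $x_i$ have weight $-1$ and
span the annihilator of that tangent space. Put $R_0=R/(u_1,\dots,u_q)$.

We first check that $R\cong R_0[[u_1,\dots,u_q]]$. Embed $\Hom(\pi,G)$
equivariantly in a power of $G$, and lift the $u_j$ to formal functions there.
Their zero locus is smooth and transversal to the orbit. Let $\mathfrak c$ be a
complement to the centralizer of $\rho$ in the Lie algebra of $G$. The map
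$(\xi,y)\mapsto\exp(\xi)\cdot y$ is a formal isomorphism from the product of
$\mathfrak c$ with this zero locus onto the ambient space. Since $\cR(X,\rho)$ is
$G$-stable, its preimage is the product of $\mathfrak c$ with
$\operatorname{Spf}R_0$.

The ring $R_0$ is graded and generated in weight $-1$. Hence $R_0=\C[[x]]/I$,
where $I$ is generated by homogeneous polynomials of degree at least $2$. Let
$I_d$ be its part of degree $d$, and let $I'$ be the ideal generated by $I_2$. We
prove $I_d=I'_d$ by induction on $d\ge3$. Put
$$B=\C[[x]]/(I'+\m^d),\qquad B'=\C[[x]]/(I'+\m^{d+1}).$$
By induction $B=R_0/\m^d$. The kernel of $B'\to B$ has weight $-d\ne-2$, so
$R\to B$ lifts to $\psi:R\to B'$. We may modify $\psi$ by any linear map from
$\m/\m^2$ to that kernel. So we may assume $\psi(x_i)=x_i$ and $\psi(u_j)=0$.
Then $\psi$ factors through $R_0$, which gives $I_d\subset I'_d$.

Thus $I$ is generated by $I_2$. The second order obstruction for the cocycle
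$\exp(x_{\alpha\beta})$ is $\frac12[x,x]$, so $I_2$ is spanned by the equations
of $Q$. This gives a formal isomorphism. An analytic one follows by Artin
approximation \cite{Ar}, as in \cite[\S3]{GM}.
\end{proof}

Combining Theorem \ref{cone} with the two parts of Proposition \ref{balanced}, we
obtain the following two theorems.

\begin{Th}\label{main}
For every reductive $G\subset GL_n(\C)$ and every harmonic $\rho:\pi\to G$, the
scheme $\cR(X_n,\rho)$ is quadratic at $\rho$. Its germ is the same for all
simple normal crossing compactifications of $U$ dominating $X_n$. If $X$ is
projective, this holds for all semisimple $\rho$.
\end{Th}

\begin{Th}\label{noblow}
Let $\rho$ be harmonic. Suppose that $n\le2$, or that at each crossing at least
one of the two local monodromies is semisimple. Then $\cR(X,\rho)$ is quadratic
at $\rho$.
\end{Th}

Suppose that $G$ is the complexification of a real algebraic group and that
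$\rho$ is real. Then $R$ and $\Gr_\m R$ are defined over $\mathbb R$, and the
latter is quadratic over $\mathbb R$ because it is so over $\C$. Consider the
isomorphisms from $R$ to the completion of $\Gr_\m R$ which induce the identity
on associated graded rings. They form a nonempty torsor under a pro-unipotent
group, and the torsor is defined over $\mathbb R$. Such a torsor has a real
point. So both theorems hold for the real analytic germs. For the group $U(n)$,
Theorem \ref{noblow} is the main theorem of \cite{Fo}.

\section{Moduli of representations and a cubic obstruction}

Let $G=GL_n(\C)$. The group $PGL_n(\C)$ acts freely on irreducible
representations. At such a representation, the completed local ring of the moduli
space with fixed conjugacy classes is the ring $R_0$ of the slice used above.
Theorem \ref{cone} therefore gives the following.

\begin{Th}
Let $\rho$ be irreducible and harmonic, and let $X$ be balanced for $\rho$. Then
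the germ of the moduli space at $[\rho]$ is the quadratic cone $Q$. It is smooth
if and only if the bracket $H^1\times H^1\to H^2$ is zero.
\end{Th}

In a quadratic cone, a tangent vector which lifts to $\C[t]/t^3$ spans a line
contained in the cone, so it lifts to all orders. We use this to show that the
blow-up in Theorem \ref{main} is necessary.

\begin{Th}\label{example}
There are a smooth projective surface $X$, a simple normal crossing divisor $D$
and a semisimple $\rho:\pi\to GL_3(\C)$ such that some tangent vector to
$\cR(X,\rho)$ at $\rho$ lifts to $\C[t]/t^3$ but not to $\C[t]/t^4$. In
particular $\cR(X,\rho)$ is not quadratic at $\rho$.
\end{Th}

\begin{proof}
Let $C\subset\PP^2$ be a general quartic, and let $S$ be the double cover of
$\PP^2$ branched along $C$. It is a del Pezzo surface of degree $2$. The
preimages of lines form a family $f:Y\to\Pi$ of curves of arithmetic genus one
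over the dual plane $\Pi$. The threefold $Y$ is a $\PP^1$-bundle over $S$.

We recall some classical facts. The discriminant is the dual curve $C^\vee$,
which has $28$ nodes and $24$ cusps. The fiber over a node consists of two
$(-1)$-curves meeting at two points. The $56$ curves so obtained span
$H^2(S,\C)$. All other fibers are irreducible.

Let $B\subset\Pi$ be the complement of the nodes. Let $V=R^1f_*\C$ on
$\Pi\setminus C^\vee$, with its intersection form $\omega$, and let $j$ be the
inclusion of $\Pi\setminus C^\vee$ in $B$. At a node the two vanishing cycles are
homologous. So the local loops $\gamma_1,\gamma_2$ act on $V$ by the same
transvection $T$.

{\it Step 1: a class with square zero.} A class
$\zeta\in K_S^\perp\subset H^2(S,\C)$ restricts to zero on every fiber over $B$.
The Leray spectral sequence gives a class $a(\zeta)\in H^1(B,j_*V)$, linear in
$\zeta$. By graded commutativity, $a(\zeta)\cup a(\zeta)$ lies in the summand
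$$H^2(B,j_*\Lambda^2V)=H^2(B,\C)=\C$$
of $H^2(B,j_*(V\otimes V))$. Since $\dim K_S^\perp=7$, we can choose $\zeta\ne0$
such that $a=a(\zeta)$ satisfies $a\cup a=0$.

There is a node such that $\zeta$ has nonzero degree on a component of its fiber.
Let $\Delta$ be a small ball around it, and put $\Delta^\circ=\Delta\cap B$. We
claim that $a$ is nonzero in $H^1(\Delta\setminus C^\vee,V)$. On $\Delta^\circ$
we have $R^1f_*\C=j_*V$, and $H^1(\Delta^\circ,j_*V)$ injects into
$H^1(\Delta\setminus C^\vee,V)$. If the claim failed, the restriction of $\zeta$
to $f^{-1}(\Delta^\circ)$ would come from $H^2(\Delta^\circ,\C)=0$. The central
fiber has codimension $2$ in $Y$, so $\zeta$ would vanish on $f^{-1}(\Delta)$.
This contradicts the choice of the node.

Choose a basis $e,e'$ of $V$ with $Te=e$ and $Te'=e'+e$. The values
$a(\gamma_i)$ of a cocycle representing $a$ lie in $(T-1)V$. So we can normalize
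it by $a(\gamma_1)=0$ and $a(\gamma_2)=\alpha e$. The claim gives $\alpha\ne0$.

{\it Step 2: a second order deformation.} Put $E=V\oplus\C$. Let
$\tau\in H^1(B,j_*\End E)$ have the off-diagonal components $a$ and
$\omega(a,\cdot)$, and diagonal components zero. The two components of
$\tau\cup\tau$ are images of $a\cup a$, so $\tau\cup\tau=0$. Hence the cocycle
$1+t\tau$ lifts to a cocycle on $B$ modulo $t^3$. This defines a deformation of
$E$ over $\C[t]/t^3$ which is trivial near every point of $B$.

Use the basis $(e,1,e')$ of $E$, with elementary matrices $E_{kl}$. At our node,
$$T=1+E_{13},\qquad\tau(\gamma_1)=0,\qquad
\tau(\gamma_2)=\alpha E_{12}+\beta E_{23},\qquad\alpha\beta\ne0 .$$

{\it Step 3: the surface.} Ordering the four points in which a line meets $C$
defines a Galois cover of $\Pi\setminus C^\vee$. Let $\Pi'$ be the normalization
of $\Pi$ in it. At a node, $\gamma_1$ and $\gamma_2$ act by disjoint
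transpositions. So over the nodes $\Pi'$ is smooth, and the map to $\Pi$ is
locally $(w_1,w_2)\mapsto(w_1^2,w_2^2)$. The two branches of the preimage of
$C^\vee$ there have different inertia groups, so they lie on different
irreducible components.

We can therefore choose a resolution $X\to\Pi'$ which is an isomorphism over the
nodes and over $\Pi\setminus C^\vee$, such that the preimage $D$ of $C^\vee$ has
simple normal crossings. Let $\rho$ be the monodromy of the pull-back of $E$. It
is semisimple, being a sum of polarized variations of Hodge structure. A general
point of each component of $D$ maps into $B$. So the deformation of Step 2 pulls
back to a point of $\cR(X,\rho)(\C[t]/t^3)$ with tangent vector $\tau$.

{\it Step 4: the third order.} Suppose that $\rho'\in\cR(X,\rho)(\C[t]/t^4)$ has
tangent vector $\tau$. At a point over our node the local loops are
$\delta_i=\gamma_i^2$. After conjugation we may assume
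$\rho'(\delta_1)=1+2E_{13}$. The first order term of the conjugating matrix
commutes with $T^2$, so this does not change $\rho'(\delta_2)$ modulo $t^2$. Since
$\rho'(\delta_2)$ commutes with $E_{13}$, we have
$$\rho'(\delta_2)-1=\begin{pmatrix}p&x&z\\0&q&y\\0&0&p\end{pmatrix},\qquad
x\equiv2\alpha t,\quad y\equiv2\beta t\pmod{t^2}.$$
This matrix is conjugate to $2E_{13}$, so its trace and its $2\times2$ minors
vanish. In particular $q=-2p$, $xy=qz$ and $py=0$. Hence $xy^2=-2zpy=0$. But
$xy^2=8\alpha\beta^2t^3\ne0$, a contradiction.
\end{proof}

Theorem \ref{example} concerns the scheme $\cR(X,\rho)$. It makes no claim about
the underlying reduced variety.

\end{document}
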